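\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bsr}{\operatorname{bsr}}
\newcommand{\rtsr}{\operatorname{rtsr}}
\newcommand{\ltsr}{\operatorname{ltsr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qand}{\quad\text{and}\quad}

\title{Bass stable rank of nest algebras}
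\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Bass stable rank of every nest algebra on a separable Hilbert
space. It is $1$ when the nest is countable with finite rank atoms. It is $2$
when the nest is uncountable, its atoms have finite rank and every non-zero
interval contains one. Otherwise it is infinite. In particular, the upper
triangular operators on $\ell^2$ have Bass stable rank $1$. So the bound on the
stable rank which follows from the theorem of Davidson and Ji needs no growth
condition on the atoms, and its value $2$ can be lowered to $1$. The main step
is an estimate for triangular matrices which is independent of their size.
\end{abstract}

\maketitle

\section{Introduction}

The stable rank of a ring was introduced by Bass \cite{B} to record when a
unimodular row can be shortened. For a unital Banach algebra $\fA$, the
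\emph{Bass stable rank} $\bsr(\fA)$ is the least $m\ge1$ such that for every
right invertible row $[A_1\ \dots\ A_m\ B]$ over $\fA$, some row
\[ [A_1+BX_1\ \ \dots\ \ A_m+BX_m], \qquad X_i\in\fA, \]
is right invertible. It is $\infty$ if there is no such $m$. Using left
invertible columns gives the same number \cite{V}. Rieffel's \emph{right
topological stable rank} $\rtsr(\fA)$ is the least $m$ for which the right
invertible rows of length $m$ are dense, and $\ltsr(\fA)$ is its left analogue.
Both are upper bounds for $\bsr(\fA)$ \cite{R}. The inequality can be strict:
the disk algebra \cite{JMW} and $H^\infty$ \cite{T} have Bass stable rank $1$,
although their invertible elements are not dense.

The topological stable ranks of nest algebras were first studied by Davidson,
Levene, Marcoux and Radjavi \cite{DLMR}, and were determined by Davidson and Ji.
Let $\beta(\N)$ be the supremum of the lengths of chains $N_0<\dots<N_q$ in
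$\N$ whose successive intervals have non-increasing dimension.

\begin{thm}[{\cite[Theorem 7.4]{DJ}}]\label{T:DJ}
Let $\N$ be a nest on a separable infinite dimensional Hilbert space. If
$\beta(\N)<\infty$ and all atoms have finite rank, then $\rtsr(\T(\N))=2$.
Otherwise $\rtsr(\T(\N))=\infty$.
\end{thm}

This gives $\bsr(\T(\N))\le2$, but only when $\N$ or $\N^\perp$ has ordinal type
less than $\omega^2$ and rapidly growing atoms. It gives nothing for the algebra
$\T(\bN)$ of upper triangular operators on $\ell^2$, and we know of no earlier
finite bound for $\bsr(\T(\bN))$. Whether this number is $1$ is the algebraic
form of the strong stabilization problem for time-varying systems in discrete
time; see Feintuch \cite{F1}. He treated slowly varying systems in \cite{F3},
and showed in \cite{F2} that the Bass stable rank is infinite in continuous time.

The purpose of this paper is to remove the restrictions on the growth and the
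order type, and to find the exact value for every nest.

\begin{thm}\label{T:main}
Let $\N$ be a nest on a separable Hilbert space.
\begin{enumerate}
\item If $\N$ is countable and its atoms have finite rank, then $\bsr(\T(\N))=1$.
\item If $\N$ is uncountable, its atoms have finite rank, and every non-zero
interval contains an atom, then $\bsr(\T(\N))=2$.
\item In all other cases, $\bsr(\T(\N))=\infty$.
\end{enumerate}
\end{thm}

Part (3) and the lower bound in (2) are easy consequences of the Similarity
Theorem; compare \cite{F2} and \cite[Section 2]{DJ}. The new assertions are (1)
and the upper bound in (2). Part (1) holds with estimates that do not depend on
the nest (Theorem~\ref{T:countable}). It is the analogue for nest algebras of
Treil's theorem \cite{T}, and it sharpens the fact that these algebras are
completely finite \cite[Theorem 2.7]{DJ}. The values in Theorem~\ref{T:DJ} are
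of course exact, and we do not reprove them. However (1) strengthens the density
assertion of that theorem as well (Corollary~\ref{C:DJ}).

Most of the work concerns triangular matrices. Given $A$ and $C$, we put
$E=I-AC$ and look for $X$ such that $A+EX$ has a bounded inverse. The large
singular values of the compression of $E$ to an interval measure both the
failure of $A$ to be invertible there and our freedom to correct it. In
Section~\ref{S:rank} we show, one interval at a time, that the failure can be
made an arbitrarily small fraction of the freedom. In Section~\ref{S:stop} this
is achieved on a whole tree of intervals at once, by a stopping time argument
modelled on the corona construction \cite{C}. In Section~\ref{S:matrices} we use
the solution of the Kadison--Singer problem \cite{MSS} to find a copy of the
remaining error inside $E$, and then cancel it. Section~\ref{S:nests} deals with
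infinite nests.

We use the standard notation. The algebra $\T(\N)$ consists of the bounded
operators leaving every subspace in the nest $\N$ invariant. Intervals of $\N$
are the differences of two of its members, and the minimal non-zero ones are
the atoms. Our general reference is \cite{D}.

\section{Reducible operators}\label{S:prelim}

It is convenient to allow operators between different spaces. A \emph{graded
space} is a Hilbert space $\H=\bigoplus_{t\in\Omega}\H(t)$ indexed by a totally
ordered set of \emph{positions}. We adjoin positions with zero summands as
needed, so that all spaces under discussion are graded by one set. An operator
between graded spaces is \emph{triangular} if it maps the summand at $t$ into
the span of the summands at positions $s\le t$. We call a triangular operator
\emph{invertible} only if its inverse is triangular. This is automatic for a
bijective finite rank perturbation of $I$.

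For an interval $J\subset\Omega$, let $P_J$ be the projection onto
$\H_J=\bigoplus_{t\in J}\H(t)$, and let $T_J$ be the compression of $T$ to
$\H_J$. The map $T\mapsto T_J$ is multiplicative on triangular operators. So is
the expectation $\Delta(T)=\bigoplus_J T_J$ associated to a partition of
$\Omega$ into intervals.

\begin{defn}
For triangular operators, write $S\equiv T \pmod B$ if $S-T=BX$ with $X$
triangular. Say that $A$ is \emph{reducible modulo $B$, with bound $M$,} if
there is a triangular $X$ such that $A+BX$ is invertible, $\|X\|\le M$ and
$\|(A+BX)^{-1}\|\le M$.
\end{defn}

If $AC+BD=I$, then $I-AC\equiv0 \pmod B$. So to prove that $\bsr(\T(\N))=1$, it
suffices to show that $A$ is reducible modulo $I-AC$ for all $A,C\in\T(\N)$. The
following observations will be used repeatedly. In each of them, the new bounds
depend only on the old bounds and the norms of the operators involved.

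\begin{enumerate}
\item[(R1)] Let $A'\equiv AU \pmod B$ with $U$ invertible. If $A'$ is reducible
modulo $B$, so is $A$. If $AC\equiv I$, then $A'(U^{-1}C)\equiv I$.

\item[(R2)] If $A\oplus I$ is reducible modulo $B\oplus0$, then $A$ is reducible
modulo $B$. Indeed the invertible operator has the form
$\left[\begin{smallmatrix}A+BX_{11}&BX_{12}\\0&I\end{smallmatrix}\right]$.

\item[(R3)] Suppose that $AC\equiv I \pmod B$, and that $A_J$ is reducible
modulo $B_J$, with a common bound, for each $J$ in a partition. Then we may
assume that $\Delta(A)=\Delta(C)=I$. For this, take a block diagonal $X$ with
$\Delta(A+BX)$ invertible, and pass to $(A+BX)\Delta(A+BX)^{-1}$ by (R1). Then
replace $C$ by $I+C(I-A)$, which replaces $I-AC$ by $(I-AC)(I-A)$.
\end{enumerate}

When the summands $\H(t)$ are finite dimensional, (R3) applies to the partition
into points, with $B=E=I-AC$. To see this, write a diagonal entry of $A$ as
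$a=|a^*|u$ with $u$ unitary, and let $c$ and $e$ be the corresponding entries of
$C$ and $E$. Then $a+ee^*u=(|a^*|+ee^*)u$, and the identity $ac+e=1$ bounds
$|a^*|+ee^*$ below in terms of $\|A\|$ and $\|C\|$. Once the diagonal entries of
$A$ and $C$ are identities, we may refine the grading. Thus we can assume that
\begin{equation}\label{E:unip}
 \dim\H(t)=1 \text{ for all } t, \text{ and $A$ and $C$ have all diagonal entries $1$.}
\end{equation}

Say that $Z$ is \emph{located at} an interval or a position if it vanishes on
all earlier summands and its range is orthogonal to all later ones. The first
lemma is a form of the familiar decomposition of finite rank operators in a nest
algebra \cite{D}.

\begin{lem}\label{L:factor}
Let $\Omega$ be finite, and let $Z=\sum_p Z_p$ where $Z_p$ has finite rank and
is located at $p$. Then $Z=Y_1Y_2$, where $Y_1:\G\to\H$ is a triangular
isometry, $Y_2$ is triangular, and $\dim\G(p)\le\rank Z_p$. Every triangular $Z$
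of finite rank is such a sum with $\sum\rank Z_p=\rank Z$.
\end{lem}

\begin{proof}
Let $V_p=\sum_{s\le p}\ran Z_s$, and let $\G(p)$ be the orthogonal complement in
$V_p$ of its predecessor. Take $Y_1$ to be the inclusion and $Y_2=Y_1^*Z$. These
are triangular because $Z\H_{\le p}\subset V_p\subset\H_{\le p}$. For the last
statement, use $V_p=Z\H_{\le p}$ instead and put $Z_p=P_{\G(p)}Z$.
\end{proof}

The next lemma is proved by the method of \cite[Theorem 2.7]{DJ}.

\begin{lem}\label{L:complete}
Suppose that $\Omega$ has countably many initial segments, and that $\H$ and
$\G$ have finite dimensional summands. If $R:\H\oplus\G\to\H$ is triangular with
a triangular right inverse $S$, then $R$ is the first row of an invertible
triangular operator $W$ on $\H\oplus\G$. The norms of $W^{\pm1}$ are bounded in
terms of $\|R\|$ and $\|S\|$. In particular, if $\G=0$ then $R$ is invertible.
\end{lem}

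\begin{proof}
The idempotent $p=I-SR$ is triangular, and its diagonal entry at $t$ has rank
$\dim\G(t)$. As $N$ runs through the nest of $\H\oplus\G$, the subspaces $pN$
form a countable nest on $\ran p$. This nest is spanned by its atoms, which have
the dimensions $\dim\G(t)$. So there is a unitary $V:\G\to\ran p$ carrying the
nest of $\G$ onto it. Then
$W=\left[\begin{smallmatrix}R\\V^*p\end{smallmatrix}\right]$ has inverse $[S\ V]$.
\end{proof}

We also need Arveson's distance formula \cite{A} in its version for two chains.
If $N_1\subset\dots\subset N_n$ and $L_1\subset\dots\subset L_n$ are subspaces of
a finite dimensional Hilbert space, then for every $T$ there is an operator $Y$
such that
\begin{equation}\label{E:dist}
 YN_k\subset L_k \text{ for all } k \qand
 \|T-Y\|=\max_k\|P_{L_k}^\perp TP_{N_k}\| .
\end{equation}

\section{Perturbations of small rank}\label{S:rank}

In this section and the next, $A$ and $C$ are $n\times n$ upper triangular
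matrices satisfying \eqref{E:unip}, of norm at most $K$. We enlarge each
$\H(k)$, $1\le k\le n$, to be infinite dimensional, and extend $A$ and $C$ by
the identity. This is harmless by (R2). Put $E=I-AC$ and $b=(1+K^2)^2\ge\|E\|^2$.

An operator is \emph{admissible} if it is triangular, invertible and differs
from $I$ by finite rank. It is \emph{controlled} if its norm is bounded in terms
of $K$ and the parameter $\ep$ below. For an admissible operator, we require
this of the inverse too. No bound is allowed to depend on $n$.

For an interval $J$, define
\[
 \mu(J)=\tr\big(E_JE_J^*-\tfrac1{16}I\big)_+
 =\max_P\big(\|PE_J\|_2^2-\tfrac1{16}\rank P\big),
\]
where $P$ runs over the finite rank projections on $\H_J$. The second formula
shows that $\mu$ is superadditive: $\sum\mu(J_i)\le\mu(J)$ for disjoint
subintervals $J_i$ of $J$. Adding a point at one end of $J$ adds a positive rank
one operator to $E_JE_J^*$ or to $E_J^*E_J$, and so increases $\mu$ by at most
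$b$. Finally, $E_J$ has at least $\mu(J)/b$ singular values greater than
$\frac14$.

\begin{prop}\label{P:local}
For every $\ep>0$ and every interval $J$, there is a controlled admissible
operator $W_J$ on $\H_J$ with $\rank(A_J-W_J)\le\ep\mu(J)$.
\end{prop}

\begin{proof}
We drop the subscript $J$. Each step takes place on a finite dimensional graded
subspace $\H_0$, off which the operators concerned are trivial. We write $N_k$
for the part of $\H_0$ at positions at most $k$.

First suppose that $A'$ and $C'$ are triangular finite rank perturbations of $I$
and $\rank(I-A'C')\le d$. We claim that there is an admissible $W$ with
$\rank(A'-W)\le2d$, with $\|W^{\pm1}\|$ bounded in terms of $\|A'\|$ and
$\|C'\|$. By Lemma~\ref{L:factor}, $I-A'C'=Y_1Y_2$ factors through a space $\G$
of dimension at most $d$, which we place inside $\H\ominus\H_0$. The row
$[A'\ Y_1]$ has the right inverse $[C'\ Y_2]^t$. Complete it on $\H_0\oplus\G$ by
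Lemma~\ref{L:complete}, and extend by the identity. This proves the claim.

Next we obtain the result for $\ep=12$. Starting from $0$, define
$V_k\subset N_k$ by adjoining to $V_{k-1}$ the left singular vectors of
$P_{V_{k-1}}^\perp EP_{N_k}$ for the singular values greater than $\frac12$. Let
$V$ be the last of these spaces. It has an orthonormal basis of vectors with
$\|E^*x\|>\frac12$, so $\dim V\le\frac{16}3\mu\le6\mu$. Also
$\|P_{V_k}^\perp EP_{N_k}\|\le\frac12$. By \eqref{E:dist}, there is a triangular
$Y$ of rank at most $6\mu$ with $\|E-Y\|\le\frac12$. Since
\[ I-AC(I-E+Y)^{-1}=Y(I-E+Y)^{-1}, \]
the claim yields an admissible $W_0$ with $\rank(A-W_0)\le d:=12\mu$.

Put $A_1=W_0^{-1}A$, and let $K_1\ge2$ be a bound for $\|A_1\|$ and $\|W_0\|$
depending only on $K$. As $\rank(A_1-I)\le d$, at most $d$ singular values of
$A_1$ exceed $1$, and at most $d$ eigenvalues differ from $1$. The diagonal
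entries $a_k$ of $A_1$ are the inverses of those of $W_0$. So every eigenvalue
has modulus at least $1/K_1$, and $|\det A_1|\ge K_1^{-d}$.

Fix $0<\gamma<1$. We define new subspaces $V_k\subset N_k$, again starting from
$0$. Consider the surjection
\[ M_k'=P_{V_{k-1}}^\perp A_1|_{N_k}:N_k\to N_k\ominus V_{k-1}, \]
and adjoin to $V_{k-1}$ its left singular vectors for the singular values less
than $\gamma$. Then $M_k=P_{V_k}^\perp A_1|_{N_k}$ maps onto $N_k\ominus V_k$,
and all of its singular values are at least $\gamma$. Let $\delta_k$ be their
product. Since
$M_k'=\left[\begin{smallmatrix}M_{k-1}&*\\0&a_k\end{smallmatrix}\right]$, the
product of the singular values of $M_k'$ is at least $\delta_{k-1}|\det a_k|$.
Hence
\[ \delta_k\ge\gamma^{-\dim(V_k\ominus V_{k-1})}\,\delta_{k-1}\,|\det a_k| . \]
The last $\delta_k$ is at most $K_1^d$. So the last space $V$ satisfies
$\gamma^{-\dim V}\le K_1^{2d}$. Choosing $\gamma$ in terms of $K$ and $\ep$, we
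obtain $\dim V\le\ep\mu/2$.

Let $L_k=A_1^{-1}V_k\subset N_k$. For $x\in N_k$, there is $u\in N_k$ with
$\|u\|\le\|x\|/\gamma$ and $A_1u-x\in V_k$. Thus
$\|P_{L_k}^\perp A_1^{-1}P_{N_k}\|\le1/\gamma$. By \eqref{E:dist}, there is $Y$
with $YN_k\subset L_k$ such that $C_1=A_1^{-1}-Y$ has norm at most $1/\gamma$.
This operator is triangular, and $I-A_1C_1=A_1Y$ has range in $V$. The claim
provides $W_1$ with $\rank(A_1-W_1)\le\ep\mu$. Take $W=W_0W_1$.
\end{proof}

\begin{cor}\label{C:room}
There are $c,\eta>0$, depending only on $K$, such that $(EA)_J$ has at least
$c\mu(J)$ singular values greater than or equal to $\eta$, for every interval $J$.
\end{cor}

\begin{proof}
Take $\ep=c=1/2b$. The operator $E_JW_J$ has at least $\mu(J)/b$ singular values
greater than $1/(4\|W_J^{-1}\|)$, and $\rank(E_JA_J-E_JW_J)\le\mu(J)/2b$.
\end{proof}

\section{A stopping time argument}\label{S:stop}

The perturbation given by Proposition~\ref{P:local} for the whole interval may
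be concentrated in places where $E$ is small. There we have to start again on
shorter intervals. The point of this section is to do so without any growth in
the norms.

Fix $0<\ep\le1/b$, and put $r=\ep\mu$. Choose controlled admissible operators
$W_J$ with
\[ \rank(A_J-W_J)\le r(J)/32 . \]
We build a binary tree of intervals, called \emph{nodes}, with root
$\{1,\dots,n\}$. A node $J$ is a \emph{leaf} if it can be cut into two
intervals, possibly empty, each with $r<3$. On each of these $A$ coincides with
$W$. So $A_J$ is controlled and admissible for a leaf $J$, and we redefine
$W_J=A_J$.

If $J$ is not a leaf, cut it into halves $J_-$ and $J_+$, in this order, with
$|r(J_-)-r(J_+)|\le1$. This is possible because moving the cut by one step
changes the difference by at most $2$. Both halves then have $r\ge2$. Hence
\[ m(J):=r(J_-)+r(J_+)\le\min\{r(J),\,3r(J_-),\,3r(J_+)\}. \]
The \emph{centre} $p_J$ is the half-integer between $J_-$ and $J_+$.

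\begin{prop}\label{P:global}
There is a controlled admissible $\tilde A$ such that $\tilde A-A$ is a sum of
operators located at the centres $p_J$, whose ranks $n_J$ satisfy
\[ n_J\le14\,m(J) \qand \sum_{J'\subset J}n_{J'}\le42\,r(J). \]
\end{prop}

\begin{proof}
If the root is a leaf, take $\tilde A=A$. Otherwise we proceed in four steps.

\smallskip\noindent\emph{Step 1: principal nodes.}
The root is declared to be principal. Let $Q$ be a principal node. By
Lemma~\ref{L:factor}, $A_Q-W_Q=\sum_{k\in Q}T_k$ with $T_k$ located at $k$ and
$\sum\rank T_k\le r(Q)/32$. For $J\subset Q$, put $\sigma(J)=\sum_{k\in J}\rank T_k$.
The \emph{stopping nodes} of $Q$ are the maximal nodes $S\subset Q$ which are
leaves or satisfy $m(S)\le\sigma(S)$. They partition $Q$. Replacing each
stopping node which is not a leaf by its two halves gives a finer partition,
into \emph{pieces}. The pieces which are not leaves are declared to be
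principal, and are called the \emph{children} of $Q$. Thus
\begin{equation}\label{E:decay}
 \sum_{L\text{ child of }Q}r(L)\le\sigma(Q)\le r(Q)/32 .
\end{equation}

\smallskip\noindent\emph{Step 2: the construction.}
For a leaf $L$, put $\tilde A_L=A_L$ and $e_L=f_L=q_L=0$. Working upwards, we
define for each principal $Q$ a triangular finite rank perturbation $\tilde A_Q$
of $I$ on $\H_Q$, and an orthogonal projection $e_Q$ on $\H_Q$. We write
$f_Q=W_Q^{-1}e_QW_Q$, and $q_Q$ for the projection onto the span of the ranges of
$e_Q$, $f_Q$ and $f_Q^*$. The following will hold.
\begin{enumerate}
\item[(a)] $\rank e_Q\le r(Q)$.
\item[(b)] $T=e_QTf_Q$ for $T=A_Q-W_Q$ and for $T=\tilde A_Q-W_Q$.
\item[(c)] $e_Qq_L=q_Le_Q=f_Qq_L=q_Lf_Q=q_L$ for every piece $L$ of $Q$.
\end{enumerate}

Suppose that this has been done for the children of $Q$. Let $\bar A$, $\bar W$,
$\bar e$, $\bar f$ and $\bar q$ be the direct sums over the pieces $L$ of $A_L$,
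$W_L$, $e_L$, $f_L$ and $q_L$. Put $k_J=\sum_{L\subset J}\rank e_L$. Define
\[
 N=A_Q-\bar A,\qquad G=I+(I-\bar f)\bar W^{-1}N(I-\bar f),\qquad G_0=\bar W^{-1}W_Q .
\]
Since $\bar W\bar f=\bar e\bar W$ and $\bar W-\bar A=\bar e(\bar W-\bar A)$,
\[
 \bar W(G-G_0)=(A_Q-W_Q)+\bar e(\bar W-\bar A-N)-(I-\bar e)N\bar f .
\]
Therefore $G-G_0$ is a sum of operators located at the stopping nodes $S$, of
ranks at most $\sigma(S)+2k_S$.

Let $\Delta$ be the expectation for the partition into stopping nodes. Each of
them contains at most two pieces, so $\Delta(G)-I$ has square zero. Put
\[
 Z_0=\Delta(G)\Delta(G_0)^{-1}G_0-G=\Delta(G-G_0)\Delta(G_0)^{-1}G_0-(G-G_0).
\]
Then $G+Z_0$ is controlled and admissible, and $\Delta(Z_0)=0$. Moreover
$Z_0=\sum Z_S$, where $Z_S$ is located at $S$ and has rank at most
$2\sigma(S)+4k_S$. As $P_SZ_SP_S=0$, we have $Z_S=P_{<S}Z_S+P_SZ_SP_{>S}$. These
two terms are located at the half-integers which bound $S$.

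We now move $Z_0$ away from $\bar f$. In each $\H_L$, choose a subspace $\Phi_L$
of dimension $\rank f_L$ which is orthogonal to the ranges of the finite rank
operators $\bar W^{-1}N$, $Z_0$, $\bar f$ and their adjoints. Let
$\Phi=\bigoplus\Phi_L$, and let $v:\Phi\to\ran\bar f$ be a unitary taking each
$\Phi_L$ onto $\ran f_L$. Then
\[ u=I-\bar f-P_\Phi+vP_\Phi+v^*\bar f \]
is controlled and block diagonal with respect to the pieces. It satisfies
$u^2=I$ and $uGu=G$. Since $\bar fu=vP_\Phi$ and $u\bar f=v^*\bar f$, the operator
$Z=uZ_0u$ satisfies $\bar fZ=Z\bar f=0$. It has a decomposition with the same
locations and ranks as $Z_0$. Define
\[
 \hat W_Q=\bar W(G+Z)=\bar Wu(G+Z_0)u \qand
 \tilde A_Q=\hat W_Q+\bigoplus_L(\tilde A_L-W_L).
\]
Then $\hat W_Q$ is admissible and $\bar e\hat W_Q=\bar W\bar f=\hat W_Q\bar f$.
It is controlled, because the only data from the pieces that enter its
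definition are the controlled operators $W_L$, $e_L$ and $f_L$. We also have
\begin{equation}\label{E:increment}
 (\tilde A_Q-A_Q)-\bigoplus_L(\tilde A_L-A_L)=\bar WZ-\bar eN-(I-\bar e)N\bar f .
\end{equation}

Let $e_Q$ be the projection onto the span of the ranges of
\[ \bar q,\quad W_Q\bar q,\quad (W_Q^*)^{-1}\bar q,\quad T,\quad (W_Q^*)^{-1}T^*, \]
where $T$ runs over the two operators in (b). This gives (b) and (c). Now
\[ \tilde A_Q-W_Q=\bar W(G-G_0)+\bar WZ+\bigoplus_L(\tilde A_L-W_L) \]
has rank at most $3\sigma(Q)+7k_Q$, and $\rank\bar q\le3k_Q$. By (a) for the
children and \eqref{E:decay}, $k_Q\le\sigma(Q)$. Hence
\[ \rank e_Q\le8\sigma(Q)+23k_Q\le31\sigma(Q)\le r(Q), \]
which is (a). Let $\tilde A$ be the operator obtained at the root.

\smallskip\noindent\emph{Step 3: norm estimates.}
At the root, redefine $e_Q=f_Q=q_Q=I$; then (b) and (c) still hold. For each
principal $Q$, put $\alpha_Q=e_Q-\bar e$ and $\beta_Q=f_Q-\bar f$. By (c), each
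of the families $(\alpha_Q)$ and $(\beta_Q)$ consists of mutually annihilating
idempotents with sum $I$. By (b) and (c),
$\hat W_Q-W_Q=e_Q(\hat W_Q-W_Q)f_Q$. Therefore $e_Q\hat W_Q=\hat W_Qf_Q$, and so
$\alpha_Q\hat W_Q=\hat W_Q\beta_Q$. It follows that
\[ e_Q\tilde A_Qf_Q=\alpha_Q\hat W_Q\beta_Q+\sum_Le_L\tilde A_Lf_L . \]
Iterating this identity, we find that
\[
 \tilde A=\sum_Q\alpha_Q\hat W_Q\beta_Q \qand
 \tilde A^{-1}=\sum_Q\beta_Q\hat W_Q^{-1}\alpha_Q .
\]
Let $q_Q'$ be the sum of the projections $q_L$ over the grandchildren $L$ of
$Q$. By (c), $\alpha_Q$ and $\beta_Q$ are supported on both sides by the
orthogonal projection $q_Q-q_Q'$. These projections are pairwise orthogonal as
$Q$ runs over the even generations, and also as $Q$ runs over the odd ones. So
the norm of each sum is at most twice that of its largest term. Thus $\tilde A$
is controlled and admissible.

\smallskip\noindent\emph{Step 4: rank estimates.}
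The operator $\tilde A-A$ is the sum of \eqref{E:increment} over all principal
$Q$. The terms $e_LN$ and $(I-\bar e)Nf_L$ are located at the right and left ends
of $L$. So the right side of \eqref{E:increment} is a sum of operators located
at the half-integers between consecutive pieces of $Q$. These are the centres of
the nodes $J\subset Q$ which properly contain a piece. Every centre occurs for
exactly one $Q$.

A stopping node $S$ contributes total rank at most $4\sigma(S)+10k_S$, located
at its ends and its centre, of which at most $k_S$ is at the centre. Let
$J\subset Q$ properly contain a piece. Then $k_J\le m(J)$ by (a) and
superadditivity. Either $J$ is a stopping node, or $\sigma(J)<m(J)$. In both
cases, $Q$ contributes total rank at most $14m(J)$ at the centres interior to
$J$. In particular $n_J\le14m(J)$. The other contributions inside $J$ come from
principal nodes $Q'\subsetneq J$, each giving at most $14r(Q')$. By
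superadditivity and \eqref{E:decay}, the sum of these $r(Q')$ is at most
$2r(J)$. The total is therefore at most $42r(J)$.
\end{proof}

We want the error to pass over whole intervals rather than single points. The
following notation will also be used for infinite nests.

\begin{defn}
Let $\F$ be a family of intervals, any two of which are nested or disjoint.
Adjoin positions $s_J$ just before $J$ and $t_J$ just after $J$, so that
$s_J<s_{J'}<t_{J'}<t_J$ if $J'\subsetneq J$, and $t_{J'}<s_J$ if $J'$ precedes
$J$. A Hilbert space $F=\bigoplus_{J\in\F}F_J$ then has two gradings. In $F^-$
the summand $F_J$ is placed at $s_J$, and in $F^+$ it is placed at $t_J$. The
identity map $\Pi:F^+\to F^-$ is triangular, and we call it a \emph{bridge} over
$\F$.
\end{defn}

An operator from $F^-$ to $F^+$ is triangular precisely when it maps each $F_J$
into the sum of those $F_{J'}$ for which $J'$ precedes $J$. For our tree, we take
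$s_J=\min J-|J|/(2n+1)$ and $t_J=\max J+|J|/(2n+1)$.

\begin{cor}\label{C:bridge}
There are a bridge $\Pi$ over the nodes other than the root, a controlled
admissible $U$, and controlled triangular operators $Z_1:F^-\to\H$ and
$Z_2:\H\to F^+$, such that $AU=I+Z_1\Pi Z_2$ and $d_J=\dim F_J$ satisfies
\[ \sum_{J'\subset J}d_{J'}\le126\,\ep\mu(J). \]
\end{cor}

\begin{proof}
The operator $Z=A\tilde A^{-1}-I$ is controlled, and is a sum of operators of
rank at most $n_J$ located at the centres $p_J$. By Lemma~\ref{L:factor},
$Z=Y_1Y_2$ factors through $\G=\bigoplus\G(p_J)$ with $\dim\G(p_J)\le n_J$. Since
$\H$ lives at integer positions, $T=Y_2Y_1$ maps each $\G(p_J)$ to strictly
earlier positions. There is an entire function $h$ with
$(1+z)e^{-z}=1+z^2h(z)$. With $U=\tilde A^{-1}e^{-Z}$, we get
\[ AU=I+Y_1TY_2h(Z). \]
So it suffices to factor $T$ through a bridge.

Attach the subspace $\G(p_J)$ to the node $J_-$, and the subspace $T^*\G(p_J)$
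to the node $J_+$. List the nodes $L$ other than the root in decreasing order of
$s_L$. Let $F_L$ be the orthogonal complement of the span of the subspaces
attached to the nodes listed before $L$, inside the span of those listed up to
and including $L$. Then $\G=\bigoplus F_L$, and $\dim F_{J_\pm}\le n_J$.

All subspaces listed up to $L$ live at positions after $s_L$. A centre $p_J$
between $s_L$ and $t_L$ has $J\subset L$. Then $J_-$ is listed before $L$, and so
$F_L\perp\G(p_J)$. Hence $F_L$ lives at positions after $t_L$. This says that
the identity map $\G\to F^+$ is triangular. Next, if $p_J>s_L$, then $J_+$ is
listed before $L$, and so $TF_L\perp\G(p_J)$. This says that $T:F^-\to\G$ is
triangular. Thus $T$ factors through $\Pi$ with no increase in norm.

Finally, if $J$ is a half of $\hat J$, then
$\sum_{J'\subset J}d_{J'}\le n_{\hat J}+2\sum_{J'\subset J}n_{J'}\le42r(J)+84r(J)$.
\end{proof}

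\section{Triangular matrices}\label{S:matrices}

An error which factors through a bridge can be cancelled when the same bridge
can be found in suitable position inside the ranges of both $A$ and $B$. The
next lemma makes this precise. It is valid for arbitrary graded spaces.

\begin{lem}\label{L:cancel}
Suppose that $A=I+Z_1\Pi Z_2$ and $AC\equiv I\pmod B$. Suppose that there are
$X:\H\to F^-$, $Y:F^+\to\H$ and $T_1,T_2:F^-\to F^+$ such that
\begin{enumerate}
\item $AY\equiv0\pmod B$ and $XAY=\Pi$;
\item $X(I-AC)Z_1=\Pi T_1$ and $Z_2Y=T_2\Pi$.
\end{enumerate}
If all of these operators are triangular, then $A$ is reducible modulo $B$. The
bound depends only on their norms and on the norms of the coefficients in the
two congruences.
\end{lem}

\begin{proof}
We work on $\H\oplus F^-$, modulo $B\oplus0$. Put
\[
 \hat X=[X\ \ I],\quad \hat Z_1=\begin{bmatrix}Z_1\\-XZ_1\end{bmatrix},\quad
 \hat Z_2=[Z_2\ \ 0],\quad \hat Y=\begin{bmatrix}Y\\X(A-I)Y\end{bmatrix},
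\]
and
\[
 \hat A=I+\hat Z_1\Pi\hat Z_2=(A\oplus I)\begin{bmatrix}I&0\\X(I-A)&I\end{bmatrix}.
\]
By (R1) and (R2), it is enough to reduce $\hat A$. We have $\hat X\hat Z_1=0$,
$\hat A\hat Y\equiv0$ and $\hat X\hat Y=\Pi$. Define
\[
 \Gamma=\begin{bmatrix}CZ_1\\X(A-I)CZ_1-XZ_1\end{bmatrix}+\hat YT_1 \qand
 \Theta=\hat Z_2-T_2\hat X .
\]
Then $\hat A\Gamma\equiv\hat Z_1$, while (2) gives $\hat X\Gamma=0$ and
$\Theta\hat Y=0$. So $\Gamma\hat X$ and $\hat Y\Theta$ have square zero. Now
\[
 \hat A(I+\Gamma\hat X)(I-\hat Y\Theta)
 \equiv\hat A+\hat Z_1\hat X-\hat Z_1\Pi\Theta
 =I+\hat Z_1(I+\Pi T_2)\hat X .
\]
The last term also has square zero. Hence the right side is invertible, and (R1)
applies.
\end{proof}

To find $X$ and $Y$ we use the theorem of Marcus, Spielman and Srivastava
\cite[Theorem 1.4]{MSS}. It states that if $v_i$ are finitely many independent,
finitely supported random vectors in $\bC^d$ with $\sum\mathbb Ev_iv_i^*=I$ and
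$\mathbb E\|v_i\|^2\le a$, then $\|\sum v_iv_i^*\|\le(1+\sqrt a)^2$ with positive
probability. We need it in a selector form. Results of this kind are due to
Bownik and Londner \cite{BL}, and we include the short deduction.

\begin{lem}\label{L:pave}
For each $\delta>0$, there is an integer $R$ with the following property. Let
$T$ be a finite matrix with zero diagonal, and let its index set be partitioned
into groups of size $R$. Then one can select an index from each group so that
the corresponding diagonal projection satisfies $\|PTP\|\le\delta\|T\|$.
\end{lem}

\begin{proof}
First let $T$ be a self-adjoint contraction, and let the groups have size
$\ell\ge2$. Then $I+T$ is the Gram matrix of unit vectors $u_k$ with
$\sum u_ku_k^*\le2I$. For each group, let $v=\sqrt{\ell/2}\,u_k$ with $k$ chosen
uniformly from the group. Add deterministic vectors of norm at most $1$ to make
$\sum\mathbb Evv^*=I$. The theorem, with $a=\ell/2$, gives a selection for which
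$P(I+T)P\le(1+\sqrt{2/\ell})^2P$. In general, take $R=\ell^4$ with $\ell$ large.
Apply this four times, to $\pm\operatorname{Re}T$ and $\pm\operatorname{Im}T$,
each time splitting what remains of each group into groups of size $\ell$.
\end{proof}

\begin{thm}\label{T:finite}
For each $K$ there is a constant $M$ with the following property. If $A$ and $C$
belong to a nest algebra on a finite dimensional space and have norm at most
$K$, then $A$ is reducible modulo $I-AC$ with bound $M$.
\end{thm}

\begin{proof}
By Section~\ref{S:prelim}, we may assume that we are in the setting of
Section~\ref{S:rank}. Put $D=EA$, and note that $\|D\|\le K\sqrt b$. Take $c$ and
$\eta$ from Corollary~\ref{C:room}, and take $R$ from Lemma~\ref{L:pave} for
$\delta=\eta/(4K\sqrt b)$. Choose $\ep\le1/b$ with $126(4R+2)\ep\le c$. All of
these depend only on $K$. Apply Corollary~\ref{C:bridge} with this $\ep$, and put
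$Y'=U^{-1}(I-CA)$. Then $AUY'=D$.

For each node $J$ other than the root, working upwards, we choose two
orthonormal families $(x_i)$ and $(y_i)$ in $\H_J$, each with $Rd_J$ members. We
require that
\begin{itemize}
\item the $x_i$ are orthogonal to $EZ_1F_{J'}$ for all $J'\subset J$, and to $x'$
and $Dy'$ for all $x',y'$ chosen at nodes $J'\subsetneq J$;
\item the $y_i$ are orthogonal to $(Z_2Y')^*F_{J'}$ for all $J'\subset J$, and to
$y'$ and $D^*x'$ for all $x',y'$ chosen at nodes $J'\subsetneq J$;
\item the matrix $[\langle Dy_j,x_i\rangle]$ is diagonal, with entries at least $\eta$.
\end{itemize}
The number of linear conditions in the first two items, plus $Rd_J$, is at most
\[ (4R+2)\sum_{J'\subset J}d_{J'}\le c\mu(J). \]
Each condition lowers by at most one the number of singular values of $D_J$
which are at least $\eta$. So by Corollary~\ref{C:room}, we can take singular
vectors of the compression of $D_J$ to the subspaces defined by these conditions.

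The $x$'s for all nodes together are orthonormal, and so are the $y$'s. The
off-diagonal part of the whole matrix $[\langle Dy,x\rangle]$ therefore has norm
at most $2\|D\|$. Split the indices at $J$ into $d_J$ groups of size $R$. By
Lemma~\ref{L:pave}, we can retain $d_J$ pairs at each node so that the
off-diagonal part of the remaining matrix $\Lambda$ has norm at most $\eta/2$.
Thus $\|\Lambda^{-1}\|\le2/\eta$. Index the retained pairs at $J$ by an
orthonormal basis of $F_J$. The vectors $x$ and $y$ then define a triangular
co-isometry $X:\H\to F^-$ and a triangular isometry $Y_0:F^+\to\H$, with
$XDY_0=\Lambda$ as matrices.

An off-diagonal entry of $\Lambda$ from $F_J$ to $F_{J'}$ vanishes if $J$ and
$J'$ are nested, by construction. It also vanishes if $J'$ follows $J$. Hence
$\Lambda^{\pm1}$ are triangular for both gradings of $F$. Put
$Y=Y'Y_0\Lambda^{-1}$. Then
\[ AUY=EAY_0\Lambda^{-1}\equiv0\pmod E \qand XAUY=\Pi . \]

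The entry of $XEZ_1$ from $F_{J'}$ to $F_J$ vanishes if $s_{J'}<s_J$, by
triangularity, and if $J'\subset J$, by construction. So it vanishes unless $J$
precedes $J'$. Similarly, the entry of $Z_2Y'Y_0$ from $F_J$ to $F_{J'}$ vanishes
if $t_{J'}>t_J$ or $J'\subset J$, and hence unless $J'$ precedes $J$. Therefore
the matrices $XEZ_1$ and $Z_2Y$ are triangular from $F^-$ to $F^+$. This is
condition (2) of Lemma~\ref{L:cancel} for the operators $AU$, $U^{-1}C$ and
$B=E$. Everything is controlled, so that lemma and (R1) complete the proof.
\end{proof}

\section{Bass stable rank of nest algebras}\label{S:nests}

For $\T(\bN)$, Theorem~\ref{T:finite} and a weak limit already give the result.
A general nest requires more care, since multiplication need not be jointly
continuous in the weak operator topology. We will factor operators through
infinite intervals, an idea which goes back to Davidson, Orr and Pitts
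\cite{DOP}. For this we use \emph{truncation}. Deleting a tail of norm less than
$2^{-j}\delta$ from the $j$th column of a bounded matrix, for every $j\ge1$,
changes it by less than $\delta$ and leaves finitely many non-zero entries in
each column.

\begin{thm}\label{T:countable}
For each $K$ there is a constant $M$ with the following property. If $\N$ is a
countable nest with finite rank atoms, and $A,C\in\T(\N)$ have norm at most $K$,
then $A$ is reducible modulo $I-AC$ with bound $M$.
\end{thm}

\begin{proof}
A countable nest is spanned by its atoms. So we may assume \eqref{E:unip}, where
$\Omega$ is countable and has countably many initial segments. Let $\xi_t$ be a
unit vector in $\H(t)$, and put $E=I-AC$. All bounds below depend only on $K$.

\smallskip\noindent\emph{Step 1.}
Suppose that $J$ is an interval on which the essential norm satisfies
$\|E_J\|_e<\frac12$. We show that $A_J$ is reducible modulo $E_J$, with a bound
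$M_1\ge1$. Drop the subscript. There is a projection $P$ onto finitely many
summands with $\|E(I-P)\|<\frac12$. As $AC+EP=I-E(I-P)$, the row
$[A\ \ E|_{P\H}]$ is right invertible. Complete it to $W$ by
Lemma~\ref{L:complete}. Then $A_1=(A\oplus I)W^{-1}$ and
$C_1=I+W(C\oplus I)(I-A_1)$ are finite rank perturbations of $I$, and
$A_1C_1\equiv I\pmod{E\oplus0}$. They are norm limits of triangular operators
which differ from $I$ only on finitely many summands. Apply
Theorem~\ref{T:finite} to such a pair. Since its bound is uniform, the solution
for a close enough pair also reduces $A_1$ modulo $I-A_1C_1$. Now use (R1) and
(R2).

\smallskip\noindent\emph{Step 2.}
Put $\kappa=1/(4M_1^2)$. Call $J$ \emph{light} if $\|E_J\|_e<\kappa$, and
\emph{heavy} otherwise. Suppose that $J$ is an increasing union of light
intervals $J_k$. Step 1 provides $X_k$ and $V_k=(A_{J_k}+E_{J_k}X_k)^{-1}$ of
norm at most $M_1$. Along a subsequence they have weak operator limits $X$ and
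$V$ on $\H_J$. Fix $L=J_j$. For $k\ge j$ we have
$(V_k)_L(A_L+E_L(X_k)_L)=I$. Write $E_L$ as a compact operator plus an operator
of norm less than $\kappa$. The term containing the compact operator passes to
the limit. Hence
\[ \|V_L(A_L+E_LX_L)-I\|\le2\kappa M_1^2=\tfrac12 . \]
Letting $j\to\infty$, we see that $A_J+E_JX$ has a triangular left inverse of
norm at most $2M_1$. That left inverse is invertible by Lemma~\ref{L:complete}.
So $A_J$ is reducible modulo $E_J$.

\smallskip\noindent\emph{Step 3.}
Call a heavy interval \emph{simple} if it does not contain two disjoint heavy
intervals. Every heavy interval contains a simple one. Otherwise repeated
splitting would produce an infinite binary tree of intervals, and hence
uncountably many initial segments. Let $\F$ be a maximal family of disjoint
simple intervals. The maximal intervals in the complement of its union are
light, and we call them \emph{gaps}. A member of $\F$ lies between any two gaps.

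Let $J\in\F$. The points $t$ for which $J_{\le t}$ is light form an initial
segment of $J$. For any other $t\in J$, the interval $J_{>t}$ is light, and
hence so is $J_{\ge t}$. So $J$ is the union of two consecutive intervals to
which Step 2 applies. It follows that $A_J$ is reducible modulo $E_J$ with a
uniform bound. Let $\Delta$ be the expectation for the partition into gaps and
members of $\F$. By (R3), we may replace $A$ and $C$ so that
$\Delta(A)=\Delta(C)=I$ and $AC\equiv I\pmod E$. We keep the original $E$.

\smallskip\noindent\emph{Step 4.}
Put $N=A-I$. Then $Ae^{-N+N^2/2}=I+T$, where $T=N^3h(N)$ for an entire function
$h$. If $\langle T\xi_t,\xi_s\rangle\ne0$, there are positions $s<u<v<t$ in four
different members of the partition. So some member of $\F$ lies strictly between
$s$ and $t$. Truncate $T$ to $T'$ with $\|T-T'\|<\frac12$. Whenever
$T'\xi_t\ne0$, choose $J(t)\in\F$ strictly between the support of $T'\xi_t$ and
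$t$. Let $F_J=\ell^2$ for each $J\in\F$, and choose orthonormal vectors
$\zeta_t\in F_{J(t)}$. The partial isometries and maps $\xi_t\mapsto\zeta_t$ and
$\zeta_t\mapsto T'\xi_t$ define triangular operators $Z_2':\H\to F^+$ and
$Z_1:F^-\to\H$, with $T'=Z_1\Pi Z_2'$. Therefore
\[
 U=e^{-N+N^2/2}(I+T-T')^{-1} \quad\text{satisfies}\quad AU=I+Z_1\Pi Z_2,
\]
where $Z_2=Z_2'(I+T-T')^{-1}$.

Let $D=ACE$. Then $D\equiv0\pmod E$, and $D_J=E_J$ has essential norm at least
$\kappa$ for each $J\in\F$. Enumerate the union of orthonormal bases of the
spaces $F_J$. For each basis vector in $F_J$, choose unit vectors $x,y\in\H_J$
with $\langle Dy,x\rangle\ge\kappa/2$. Do this so that $x$ is orthogonal to $x'$
and $Dy'$, and $y$ is orthogonal to $y'$ and $D^*x'$, for the finitely many
pairs chosen earlier. After rescaling the vectors $y$, we have triangular
operators $X:\H\to F^-$ and $Y_0:F^+\to\H$ with $XDY_0=\Pi$, $\|X\|\le1$ and
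$\|Y_0\|\le2/\kappa$. Put $Y=U^{-1}CEY_0$. Then condition (1) of
Lemma~\ref{L:cancel} holds for $AU$, $U^{-1}C$ and $B=E$. The members of $\F$ are
disjoint. Since $Z_1F_J$ and $Z_2^*F_J$ live strictly before and strictly after
$J$ respectively, condition (2) follows from triangularity. Thus $A$ is
reducible modulo $E$.
\end{proof}

For the remaining cases, recall the Similarity Theorem \cite{Ds}: two nests on
separable Hilbert spaces are similar if there is an order isomorphism between
them which preserves the dimensions of intervals.

\begin{prop}\label{P:two}
Let $\N$ be a nest on a separable Hilbert space. If its atoms have finite rank
and every non-zero interval contains an atom, then $\bsr(\T(\N))\le2$.
\end{prop}

\begin{proof}
Every infinite dimensional interval contains infinitely many atoms. So $\N$ is
similar to its restriction to the span of the atoms, and we may assume that $\H$
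is graded by the atoms. Let $A=[A_1\ A_2]$ satisfy
$A_1C_1+A_2C_2\equiv I\pmod B$. We must show that $A$ is congruent modulo $B$ to
a right invertible row. As in (R1), we may change $A$ modulo $B$, and multiply
it on the right by invertible $2\times2$ matrices over $\T(\N)$. After each such
change there is still a column $C$ with $AC\equiv I$.

Call two atoms equivalent if there are finitely many atoms between them. Each
class is an interval ordered like an interval of $\bZ$. Let $\Delta$ be the
corresponding expectation. Theorem~\ref{T:countable}, applied on every class,
gives $X\in\T(\N)$ such that $\Delta(A_1+(I-A_1C_1)X)$ is invertible. Since
$I-A_1C_1\equiv A_2C_2$, we can arrange that $\Delta(A_1)=I$. Subtracting
$A_1\Delta(A_2)$ from $A_2$, we may then assume that
\[ A=[I\ \ 0]+N \quad\text{with}\quad \Delta(N)=0 . \]

Take an orthonormal basis of $\H$ subordinate to the atoms, and let $(\xi_j)$ be
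the resulting basis of $\H\oplus\H$. Truncate $N$ to $N'$ with $\|N-N'\|<1$. If
$N'\xi_j\ne0$, there are infinitely many atoms strictly between the support of
$N'\xi_j$ and the position of $\xi_j$. Recursively choose distinct basis vectors
$\zeta_j\in0\oplus\H$ in such atoms, and let $Q$ be the projection onto their
span. We have $\langle CA\zeta_j,\zeta_j\rangle=0$ because $\Delta(A_2)=0$. The
candidates at each stage tend weakly to $0$. So we can make the other entries of
$QCAQ$ so small that $\|QCAQ\|<1$.

Then $I-CAQ$ is invertible, and $A(I-CAQ)\equiv A(I-Q)$. So we may multiply $A$,
$N$ and $N'$ on the right by $I-Q$, and assume that $AQ=N'Q=0$. We may then take
$QC=0$. Let $Z_2$ be the partial isometry taking $\xi_j$ to $\zeta_j$ whenever
$N'\xi_j\ne0$, and put $Z_1=N'Z_2^*$. These operators are triangular, and
\[ Z_1Z_2=N',\qquad Z_1=Z_1Q,\qquad Z_2=QZ_2(I-Q). \]
Hence $CZ_1$ and $Z_2$ have square zero, and
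\[ A(I+CZ_1)(I-Z_2)\equiv[I\ \ 0]+(N-N')+Z_1 . \]
As $Z_1$ vanishes on $\H\oplus0$, the first entry of this row is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Part (1) follows from Theorem~\ref{T:countable}.

The upper bound in (2) is Proposition~\ref{P:two}. When $\N$ is uncountable,
there are $A,C\in\T(\N)$ with $AC=I\ne CA$; see \cite[Section 2]{DJ}. The row
$[C\ \ I-CA]$ is right invertible. Any $U=C+(I-CA)X$ satisfies $AU=I$. If $U$
were also right invertible, then $A$ would be invertible, which is false. So
$\bsr(\T(\N))\ge2$.

In case (3), there is a non-zero interval $L$ which is either an atom of
infinite rank or contains no atom. In the second case, the nest on $L$ is
similar to its infinite ampliation. So in both cases, for every $m$, the algebra
$P_L\T(\N)P_L$ contains a row $R$ of length $m+1$ and a column which are mutually
inverse. Adding $P_L^\perp$ to the first entry of $R$ gives a right invertible
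row over $\T(\N)$. Suppose that it could be shortened. Compressing to $L$, we
would obtain a row $X$ such that
$R\left[\begin{smallmatrix}I_m\\X\end{smallmatrix}\right]$ is surjective. But $R$
is bijective, and $\left[\begin{smallmatrix}I_m\\X\end{smallmatrix}\right]$ is
not surjective. Hence $\bsr(\T(\N))=\infty$.
\end{proof}

We finish by returning to Theorem~\ref{T:DJ}. Its conclusion is that the
equation $AU+BV=I$ can be solved for a dense set of pairs $(A,B)$. We can now
insist on an invertible solution $U$.

\begin{cor}\label{C:DJ}
For a nest $\N$ on a separable infinite dimensional Hilbert space, the following
are equivalent:
\begin{enumerate}
\item $\rtsr(\T(\N))<\infty$.
\item $\beta(\N)<\infty$ and the atoms of $\N$ have finite rank.
\item For a dense set of pairs $A,B\in\T(\N)$, the equation $AU+BV=I$ has a
solution in $\T(\N)$ with $U$ invertible.
\end{enumerate}
\end{cor}

\begin{proof}
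Clearly (3) implies (1), and (1) implies (2) by Theorem~\ref{T:DJ}. If (2)
holds, then the right invertible rows $[A\ B]$ are dense by Theorem~\ref{T:DJ},
and $\N$ is countable by \cite[Lemma 7.2]{DJ}. For such a row,
Theorem~\ref{T:countable} gives $X$ with $A+BX$ invertible. Take $U=(A+BX)^{-1}$
and $V=XU$.
\end{proof}

\end{document}
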